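\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\dra}{\dashrightarrow}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\uniirr}{uni.irr}
\DeclareMathOperator{\stabirr}{stab.irr}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}

\title{The degree of irrationality of Kummer threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

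\begin{abstract}
We prove that the Kummer variety of a very general principally polarized abelian threefold has degree of irrationality $4$. The same holds for the polarizations of type $(1,d,d)$ and $(1,d,2d)$ with $d$ dividing $6$. For every polarization type, $4$ is the least degree of irrationality of a variety dominating the very general Kummer threefold.
\end{abstract}

\maketitle

\section{Introduction}

The degree of irrationality $\irr(X)$ of an $n$-dimensional variety $X$ is the least degree of a dominant rational map $X\dra\PP^n$. For abelian surfaces and their Kummer quotients it is rather well understood. Chen \cite{Chen} showed that a very general Kummer surface has degree of irrationality $2$. The abelian surface therefore has degree of irrationality at most $4$, and Martin \cite{MartinSurf} proved that equality holds for a very general surface of type $(1,d)$ when $d$ does not divide $6$ (see \cite{Primer} and \cite{HJY} for further results).

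In higher dimension there are bounds, but they do not meet. Colombo, Martin, Naranjo and Pirola \cite{CMNP} proved that $\irr(A)\geq (3g+1)/2$ for a very general abelian variety $A$ of dimension $g\geq 3$. Recently Moretti and Rojas \cite{MorettiRojas} proved that $\irr(A)\leq 2^g$ when $A$ is a Jacobian. For a very general principally polarized threefold this gives $5\leq\irr(A)\leq 8$, and the Kummer variety $\Km(A)=A/\{\pm1\}$ satisfies $\irr(\Km(A))\geq 3$. We do not know of any previous computation of the degree of irrationality of a very general abelian or Kummer variety of dimension at least $3$.

In this paper we solve the problem for principally polarized Kummer threefolds, and for seven other polarization types (see Section \ref{sec:notation} for the conventions):

\begin{theorem}
\label{theo:main}
Let $A$ be a very general abelian threefold with a polarization of type $(1,d,d)$ or $(1,d,2d)$, where $d$ divides $6$. Then
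\[
\irr(\Km(A))=4.
\]
\end{theorem}

Each of the two inequalities holds in greater generality. The upper bound is valid for every principally polarized threefold. The lower bound is valid for every polarization type and for every variety dominating $\Km(A)$, so it also computes the unirational degree of irrationality of very general Kummer threefolds of all types (see Corollary \ref{cor:uni}). We do not determine $\irr(\Km(A))$ for the remaining types, nor $\irr(A)$ itself.

In Section \ref{sec:tetrad} we construct the maps of degree $4$. We start from a linear system of type $(1,2,2)$, of the kind studied by Nagaraj and Ramanan in \cite{NR}. We obtain a second map from it by means of a point of order $3$, and we descend both maps along isogenies. In Section \ref{sec:proof} we prove the lower bound by specializing to threefolds which contain a varying elliptic curve. This method is due to Pirola \cite{Pirola} and was developed in \cite{AlzatiPirola}, \cite{Voisin}, \cite{MartinGon} and \cite{CMNP}. A map of degree $3$ on $\Km(A)$ gives a map of degree $6$ on $A$, which the bound of \cite{CMNP} allows. We exclude it by working with triples of points of $A$ up to sign. The main step is Lemma \ref{lemma:key}, which adapts an argument with Gauss maps from \cite{Voisin}.

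\section{Notation and preliminaries}
\label{sec:notation}

All varieties are irreducible and defined over $\C$. We will use the following conventions and standard facts.

\begin{itemize}
\item $\m{A}_3^\delta$ is the moduli space of abelian threefolds with a polarization of type $\delta$. It is irreducible of dimension $6$. A property holds for a very general threefold if it holds outside a countable union of proper closed subvarieties.

\item A rational map $f$ on an abelian variety $A$ is \emph{even} if $f(-x)=f(x)$. An even map of degree $2k$ induces a map of degree $k$ on $\Km(A)$.

\item We write a principally polarized threefold as $J=\C^3/\Lambda$ with $\Lambda=\tau\Z^3+\Z^3$, and we identify $\Lambda/2\Lambda$ with $\F_2^6$. The symplectic form is denoted by $\langle\ ,\ \rangle$. The theta function $\theta_m$ with characteristic $m=(m',m'')\in\F_2^6$ has the parity of $m'\cdot m''$. For $\lambda\in\Lambda$ we have
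\begin{equation}
\label{eq:theta}
\theta_m(z+\lambda)=(-1)^{\langle m,\lambda\rangle}\,e_\lambda(z)\,\theta_m(z),
\end{equation}
where $e_\lambda$ has no zeros and does not depend on $m$. In dimension $1$ we use the odd characteristic $o=(1,1)$ and the even characteristic $a=(0,1)$.

\item For an ample line bundle $L$ on $A$, the group $K(L)$ of translations preserving $L$ acts faithfully on the projective space $|L|$ and on its dual. The rational map defined by $|L|$ is equivariant, and there is no proper invariant linear subspace (see \cite[Section 6.4]{BL}).

\item If $D_1,D_2,D_3$ are effective divisors on an abelian threefold, then $D_1\cap D_2\cap D_3$ has at most $D_1\cdot D_2\cdot D_3$ isolated points. Indeed, small general translates of the $D_i$ meet properly, and they still meet near each isolated point.

\item Let a finite group $G$ act on a smooth projective variety $M$, let $\omega$ be an invariant holomorphic form on $M$, and let $Y\to M/G$ be a morphism with $Y$ smooth. Then there is a holomorphic form on $Y$ whose pullback to $(Y\times_{M/G}M)_{\mathrm{red}}$ agrees generically with the pullback of $\omega$ (see \cite[Section 1]{Mumford}). We call it the form induced by $\omega$.

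\item The Gauss map of a subvariety $X$ of an abelian variety sends a smooth point $x$ to the space $T_xX$, translated to the origin. If it is not generically finite, then $X$ is covered by translates of abelian subvarieties of positive dimension (see \cite[Section 4]{GH}).
\end{itemize}

\section{The tetrad construction}
\label{sec:tetrad}

In this section we prove the upper bound. The maps are written in terms of four odd theta functions, so we begin by choosing them.

Let $J=\C^3/\Lambda$ be a principally polarized threefold. A \emph{tetrad} is a set $\Sigma$ of four distinct odd characteristics with sum zero. We say that $\Sigma$ is \emph{nondegenerate} if the differentials $d\theta_m(0)$, $m\in\Sigma$, span the cotangent space of $J$. An example of a tetrad is
\[
\Sigma_0=\{(o,a,a),\ (a,o,a),\ (a,a,o),\ (o,o,o)\}.
\]

\begin{lemma}
\label{lemma:tetrad}
Every principally polarized abelian threefold has a nondegenerate tetrad.
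\end{lemma}

\begin{proof}
The threefold is a product of Jacobians. For a curve of genus at most $3$, the differential at $0$ of an odd theta function is a nonzero $1$-form, whose divisor is twice the effective divisor of the corresponding theta characteristic. There are four cases.

If $J$ is the Jacobian of a smooth plane quartic $C$, the differentials are the equations of the $28$ bitangents. Fix $\alpha\neq0$ in $\F_2^6$. There are six pairs $\{m,m+\alpha\}$ of odd characteristics, and any two of them form a tetrad. Let $p$ be the point where the bitangents of the first pair meet. If all these tetrads were degenerate, twelve bitangents would pass through $p$. For $p\notin C$ there are at most six, because the projection from $p$ has ramification divisor of degree $12$. For $p\in C$ there is at most one, the tangent at $p$.

If $J$ is the Jacobian of $y^2=\prod_{i=1}^8(x-a_i)$, with Weierstrass points $w_i$, we take the theta characteristics $w_1+w_2$, $w_2+w_3$, $w_3+w_4$, $w_4+w_1$. The four corresponding forms $(x-a_i)(x-a_j)\,dx/y$ span a space of dimension $3$.

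If $J$ is the product of an elliptic curve and the Jacobian of a curve of genus $2$, we choose distinct odd characteristics $n_1,n_2$ of the second factor. We also choose an even characteristic $n_3$ such that $n_4=n_1+n_2+n_3$ is even; there are six such. No even theta constant of either factor vanishes, so $\{(a,n_1),(a,n_2),(o,n_3),(o,n_4)\}$ is nondegenerate.

Finally, if $\tau$ is diagonal then $\Sigma_0$ is nondegenerate.
\end{proof}

A tetrad $\Sigma$ is a coset of a plane $P\subset\F_2^6$. The symplectic product of two generators of $P$ equals the sum of the parities of the elements of $\Sigma$, so $P$ is isotropic. Hence there is a symplectic basis $e_1,e_2,e_3,f_1,f_2,f_3$ of $\Lambda$ such that $P$ is spanned by the classes of $e_2$ and $e_3$. Set
\[
\Lambda':=\{\lambda\in\Lambda \mid \langle P,\lambda\rangle=0\}=\langle e_1,e_2,e_3,f_1,2f_2,2f_3\rangle,
\qquad A':=\C^3/\Lambda'.
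\]
By \eqref{eq:theta} the functions $\theta_m$, $m\in\Sigma$, are sections of one line bundle $L$ on $A'$. It has type $(1,2,2)$, so $h^0(L)=4$ and $L^3=24$. The four sections transform by distinct characters of $\Lambda/\Lambda'$ and therefore form a basis. The group $K(L)$ has order $16$ and is generated by the classes of $e_2/2$, $e_3/2$, $f_2$, $f_3$. We obtain a $K(L)$-equivariant map
\begin{align*}
\varphi\colon A'&\dra\PP^3=|L|^\vee\\
z&\mapsto(\theta_m(z))_{m\in\Sigma},
\end{align*}
which is even because its four coordinates are odd.

\begin{lemma}
\label{lemma:phi}
If $\Sigma$ is nondegenerate, then $\varphi$ is dominant of degree at most $8$.
\end{lemma}

\begin{proof}
By nondegeneracy, the origin is a reduced isolated point of the base scheme of $|L|$. After blowing it up, $\varphi$ maps the exceptional divisor onto a plane $\Pi\subset\PP^3$. The closure of the image of $\varphi$ is irreducible and $K(L)$-invariant, and it contains $\Pi$. Since $\Pi$ is not invariant, $\varphi$ is dominant.

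By equivariance, all the $16$ points of $K(L)$ are reduced isolated base points. Let $y\in\PP^3$ be general, and let $D_1,D_2,D_3\in|L|$ correspond to three independent planes through $y$. The point $y$ lies on no translate of $\Pi$ under $K(L)$, so the $D_i$ meet transversally at these $16$ points. The points of $\varphi^{-1}(y)$ are further isolated points of $D_1\cap D_2\cap D_3$. Thus $\deg\varphi+16\leq24$.
\end{proof}

For the second map we take $\Sigma=\Sigma_0$ and let $c\in A'$ be the class of $(2/3,2/3,0)$. It has order $3$, because $2\Lambda\subset\Lambda'\subset\Lambda$. We send a point $z$ to the plane spanned by the images of its three translates:
\begin{align*}
\psi\colon A'&\dra|L|\\
z&\mapsto\varphi(z)\wedge\varphi(z+c)\wedge\varphi(z-c).
\end{align*}
Whenever this formula defines a rational map, that map is even, $K(L)$-equivariant and invariant under translation by $c$.

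\begin{lemma}
\label{lemma:psi}
For general $\tau$, the map $\psi$ is defined and is dominant of degree at most $24$.
\end{lemma}

\begin{proof}
Being defined and dominant is an open condition, so it is enough to check it for one $\tau$. If $\tau$ is diagonal, then
\[
\varphi=(s_1:s_2:s_3:s_1s_2s_3),\qquad s_i=\theta_o(z_i,\tau_{ii})/\theta_a(z_i,\tau_{ii}).
\]
As $\tau_{ii}\to i\infty$, a suitable constant multiple of $s_i$ converges locally uniformly to $\sin\pi z_i$. Rescaling the $s_i$ only changes the coordinates of $\PP^3$. Hence it suffices to show that, with $s_i=\sin\pi z_i$, the map $\psi$ is a local isomorphism at some point of $\C^3$.

Put $\alpha=\pi z_1$, $\beta=\pi z_2$, $\gamma=\alpha-\beta$ and $s=\sin\pi z_3$. The three points are $(a_j:b_j:s:a_jb_js)$, $j\in\Z/3$, where
\[
a_j=\sin(\alpha+2\pi j/3),\qquad b_j=\sin(\beta+2\pi j/3).
\]
They are independent when $s\sin\gamma\neq0$. The identities
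\begin{align*}
2a_jb_j&=\cos\gamma-\cos(\alpha+\beta-2\pi j/3),\\
\sin\gamma\,\cos(\alpha+\beta-2\pi j/3)&=a_j\cos(\alpha+2\beta)-b_j\cos(2\alpha+\beta)
\end{align*}
show that the plane through them is
\[
\bigl(s\cos(3\beta+\gamma):-s\cos(3\beta+2\gamma):-\sin\gamma\cos\gamma:2\sin\gamma\bigr).
\]
Near a general point, the ratio of the last two coordinates determines $\gamma$. The ratio of the first two then determines $\beta$, and the remaining ratio determines $s$. This proves dominance.

At a point $z$ where the wedge product does not vanish, we have $\psi(z)=D$ if and only if $z\in D\cap(D+c)\cap(D-c)$. The points of a general fibre are therefore isolated in this intersection, and $\deg\psi\leq L^3=24$.
\end{proof}

\begin{theorem}
\label{theo:upper}
The inequality $\irr(\Km(A))\leq4$ holds for every principally polarized abelian threefold $A$. It also holds for a general abelian threefold of type $(1,d,d)$ or $(1,d,2d)$, where $d$ divides $6$.
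\end{theorem}

\begin{proof}
Consider the following subgroups $H\subset K(L)$:
\[
\begin{array}{c|cccc}
H & \langle f_2,f_3\rangle & \langle f_2\rangle & 0 & \langle e_3/2,f_3\rangle\\ \hline
\text{type of } A'/H & (1,1,1) & (1,1,2) & (1,2,2) & (1,2,4)\\
\text{type of } A'/\langle H,c\rangle & (1,3,3) & (1,3,6) & (1,6,6) & (1,6,12)
\end{array}
\]
The types of $A'/H$ are read off from the basis $e_i,f_i$. In the first column $A'/H=J$. In the last one the symplectic form has elementary divisors $(1/2,1,2)$, and we multiply it by $2$. Adding $c$ changes the $3$-adic elementary divisors from $(1,1,1)$ to $(1/3,1,1)$, and multiplying by $3$ gives the last row.

For each $H$ in the table, the quotients of $|L|$ and $|L|^\vee$ by $H$ are rational. In the first three cases the action is diagonal, so the quotients are toric. In the last case the two generators lift to anticommuting matrices. The projective space is then $\PP(\C^2\oplus\C^2)$, with the same irreducible action on both summands. The complement of a line in it is an $H$-equivariant vector bundle of rank $2$ over $\PP^1$, and $H$ acts faithfully on $\PP^1$. By descent, the quotient is birational to a vector bundle over $\PP^1/H\simeq\PP^1$.

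The group $H$ acts faithfully on the source and on the target of $\varphi$ and $\psi$, so passing to the quotients by $H$ does not change the degrees. Hence Lemmas \ref{lemma:phi} and \ref{lemma:psi} give even dominant maps
\[
A'/H\dra|L|^\vee/H,\qquad A'/\langle H,c\rangle\dra|L|/H
\]
of degree at most $8$. They induce maps of degree at most $4$ from the Kummer varieties to rational threefolds.

By Lemma \ref{lemma:tetrad}, the first of these maps exists for every $J$. This proves the first assertion. For the second, note that for $\Sigma=\Sigma_0$ the construction is algebraic over a moduli space of principally polarized threefolds with sufficiently divisible level structure. Both maps are dominant over a non-empty Zariski open subset. This subset dominates each of the eight spaces $\m{A}_3^\delta$, because they are irreducible of dimension $6$ and isogeny classes are countable.
\end{proof}

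\begin{rmk}
The direct image of $L$ on $A'/\langle c\rangle$ is a vector bundle of rank $3$ with four independent sections, and $\psi$ sends a point to the section vanishing there. Thus $\psi$ is an instance of the construction by vector bundles that Moretti \cite{Moretti} applied to abelian surfaces of type $(1,6)$.
\end{rmk}

\section{Proof of the theorem}
\label{sec:proof}

In view of Theorem \ref{theo:upper}, Theorem \ref{theo:main} is a consequence of the following statement, whose proof occupies this section.

\begin{theorem}
\label{theo:lower}
Let $A$ be a very general polarized abelian threefold of any type, and let $Y$ be a variety of any dimension with a dominant rational map $Y\dra\Km(A)$. Then $\irr(Y)\geq4$.
\end{theorem}

For an abelian variety $B$ we denote by $x_1,x_2,x_3\colon B^3\to B$ the projections. The group $W=\{\pm1\}^3\rtimes\mathfrak{S}_3$ acts on $B^3$, and $B^3/W$ is the third symmetric product of $\Km(B)$.

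\begin{lemma}
\label{lemma:isotropic}
Let $B$ be an abelian variety of dimension at least $2$, and let $X\subset B^3$ be a closed subvariety. Assume that the image of $X$ in $B^3/W$ is dominated by $\PP^3\times T$, where $T$ is a point or a curve. Then:
\begin{enumerate}
\item for every holomorphic $2$-form $\eta$ on $B$, the form $\sum_i x_i^*\eta$ vanishes on the smooth locus of $X$;
\item if $\End(B)=\Z$, the Gauss map of $X$ is generically finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a smooth projective model of $\PP^3\times T$ on which the map to $B^3/W$ is a morphism. The form $\sum x_i^*\eta$ is $W$-invariant. The form it induces on $Y$ is zero, because $h^{2,0}(Y)=0$. Some component of $Y\times_{B^3/W}B^3$ dominates $X$, and (1) follows.

If $\End(B)=\Z$, every nonzero abelian subvariety of $B^3$ contains the image of a map $b\mapsto(n_1b,n_2b,n_3b)$ with $(n_1,n_2,n_3)\in\Z^3\setminus\{0\}$. This map pulls $\sum x_i^*\eta$ back to $(n_1^2+n_2^2+n_3^2)\eta$, which is nonzero for $\eta\neq0$. By (1), $X$ is not covered by translates of such subvarieties. This proves (2).
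\end{proof}

Suppose that $Y$ dominates $\Km(A)$ and that $f\colon Y\dra\PP^n$ is dominant of degree $k\leq3$. Take a general point $y\in Y$ and a general $\PP^3$ through $f(y)$. The component of its preimage which contains $y$ still dominates $\Km(A)$, so we may assume that $n=3$. We map the fibres of $f$ to $\Km(A)$ and add $3-k$ times the image of the origin. This defines a rational map
\[
g\colon\PP^3\dra A^3/W.
\]
The preimage in $A^3$ of the closure of $g(\PP^3)$ has a component $Z$ such that $x_1\colon Z\to A$ is surjective. In particular $\dim Z=3$.

Assume now that Theorem \ref{theo:lower} fails for some type $\delta$. The triples $(A,Z,g)$ are parametrized by countably many varieties, so one of them dominates $\m{A}_3^\delta$. After cutting it down and shrinking it, we obtain:
\begin{itemize}
\item a family $\m{A}\to S$ of abelian threefolds of type $\delta$ over a smooth variety $S$, whose period map is a local isomorphism onto an open subset of the Siegel space;
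\item a closed subvariety $\m{Z}$ of the fibre cube $\m{A}^3$, flat over $S$, whose fibres $Z_s$ are integral threefolds with $x_1(Z_s)=A_s$;
\item a rational map $\PP^3\times S\dra\m{A}^3/W$ over $S$ which, for every $s$, restricts to a dominant map from $\PP^3$ to the image of $Z_s$.
\end{itemize}

Let $\m{Z}^0\subset\m{Z}$ be the open set where $x_1\colon\m{Z}\to\m{A}$ is \'etale, and put $V_s=T_0A_s$. For $z\in Z_s^0$ we can write
\[
T_zZ_s=\{(v,M_2v,M_3v)\mid v\in V_s\},
\]
where $M_2,M_3$ are endomorphisms of $V_s$ depending on $z$. The pairs $(s,\ell)$, with $\ell\subset V_s$ a line, form a $\PP^2$-bundle over $S$. In it we consider the Zariski open set
\[
\m{U}:=\{(s,\ell)\mid T_zZ_s\cap\ell^{\,3}=0\ \text{for some}\ z\in Z_s^0\}.
\]

We claim that $\m{U}$ is not empty. Fix $s$ with $\End(A_s)=\Z$. If no pair $(s,\ell)$ lies in $\m{U}$, then every vector is an eigenvector of $M_2$ and $M_3$, at every point of $Z^0_s$. Thus $dx_j=\lambda_j\,dx_1$ for some functions $\lambda_2,\lambda_3$. Differentiating, we see that $d\lambda_j$ has zero wedge product with each of the three independent components of $dx_1$. Hence the $\lambda_j$ are constant, and so is the Gauss map of $Z_s$. This contradicts Lemma \ref{lemma:isotropic}.

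When $\ell$ is tangent to an elliptic curve $E\subset A_s$, the condition $(s,\ell)\in\m{U}$ says that the projection $A_s^3\to(A_s/E)^3$ is generically finite on $Z_s$. The next lemma shows that, if $E$ has large degree, the image of $Z_s$ still dominates $A_s$. Degrees are taken with respect to the polarization.

\begin{lemma}
\label{lemma:key}
There is an integer $N$ with the following property. Let $s\in S$, and let $E\subset A_s$ be an elliptic curve of degree greater than $N$ such that $(s,T_0E)\in\m{U}$. Let $X$ be the image of $Z_s$ in $(A_s/E)^3$, and assume that the Gauss map of $X$ is generically finite. Then there is a dominant rational map $X\dra A_s$.
\end{lemma}

\begin{proof}
For $u=(s,\ell)\in\m{U}$, let $Z_u\subset Z_s^0$ be the open set where $T_zZ_s\cap\ell^{\,3}=0$. Projecting the tangent spaces gives a morphism
\[
\gamma_u\colon Z_u\longrightarrow\Gr\bigl(3,(V_s/\ell)^3\bigr).
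\]
Set
\[
R_u:=\{(z,z')\in Z_u\times Z_u\mid\gamma_u(z)=\gamma_u(z')\},
\]
and define $\Delta\colon R_u\to A_s$ by $\Delta(z,z')=x_1(z')-x_1(z)$. The $R_u$ are the fibres of a scheme of finite type over $\m{U}$, and $\Delta$ is a morphism from this scheme to $\m{A}$. By noetherian induction and generic flatness, the closures of the sets $\Delta(\Gamma)$, where $\Gamma$ runs over the irreducible components of all the $R_u$, lie in finitely many flat families. Let $N$ be a bound for their degrees.

Now let $u=(s,T_0E)$ be as in the statement, and let $\pi\colon Z_s\to X$ be the projection. Choose a smooth dense open set $X^0\subset X$ on which the Gauss map $\gamma_X$ is quasi-finite. We may also assume that $Z':=\pi^{-1}(X^0)$ is contained in $Z_u$ and is finite \'etale over $X^0$, of degree $n$ say. On $Z'$ we have $\gamma_u=\gamma_X\circ\pi$. Therefore $R_u\cap(Z'\times Z')$ has dimension $3$ and contains $Z'\times_{X^0}Z'$. It follows that every component $\Gamma$ of this fibre product is dense in a component of $R_u$.

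The closure of $\Delta(\Gamma)$ is thus a subvariety of $E$ of degree at most $N$. Since $\deg E>N$, it is a point. So $\Delta$ takes only finitely many values on $Z'\times_{X^0}Z'$. Consider the morphism
\[
h\colon X^0\longrightarrow A_s,\qquad h(y)=\sum_{z'\in\pi^{-1}(y)}x_1(z').
\]
The map $h\circ\pi-nx_1$ takes finitely many values on the irreducible variety $Z'$, hence it is constant. As $x_1$ is dominant, so is $h$.
\end{proof}

We next find an elliptic curve to which the lemma applies. Locally on $S$, the pairs $(s,\ell)$ form an open subset of the space of pairs consisting of a polarized complex structure on $\R^6$ and a complex line. This space is homogeneous under $\Sp_6(\R)$, so every orbit of $\Sp_6(\Q)$ is dense in it. In particular the pairs $(s,T_0E)$, where $E\subset A_s$ is an elliptic curve and $\End(A_s/E)=\Z$, are dense. On the other hand, the very general $A_s$ is simple. Hence the fibres containing an elliptic curve of degree at most $N$ lie over a proper closed subset of $S$. We can therefore choose $s$ and $E\subset A_s$ such that
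\[
(s,T_0E)\in\m{U},\qquad\deg E>N,\qquad\End(B)=\Z,\quad\text{where } B:=A_s/E.
\]

Now we let $E$ vary while $B$ stays fixed. Write $A_s=(E\times B')/G$, where $B'$ is the complementary abelian surface and $G$ is finite. Moving $E$ over a modular curve of sufficiently divisible level, with $B'$ and $G$ constant, gives a family of threefolds of type $\delta$ through $A_s$. Since the period map of $S$ is a local isomorphism, this family lifts to $S$ after a base change. We obtain a smooth curve $T\to S$ through $s$ and a surjective homomorphism
\[
\m{A}_T\longrightarrow B\times T,
\]
whose kernels $E_t$ are elliptic curves of degree $\deg E$ with non-constant $j$-invariant. After shrinking $T$, we have $(t,T_0E_t)\in\m{U}$ for all $t\in T$.

Let $X\subset B^3$ be the closure of the image of the irreducible variety $\m{Z}_T$. The image of $X$ in $B^3/W$ is dominated by $\PP^3\times T$. By Lemma \ref{lemma:isotropic}, $X$ is isotropic for a symplectic form on the sixfold $B^3$, and its Gauss map is generically finite. In particular $\dim X\leq3$. But each $Z_t$ already has a three-dimensional image in $B^3$. Hence every $Z_t$ maps onto $X$.

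By Lemma \ref{lemma:key}, the fixed variety $X$ dominates $A_t$ for every $t\in T$. Thus every $E_t$ is an isogeny factor of the Albanese variety of a resolution of $X$. Only countably many elliptic curves have this property, while the $j$-invariant of $E_t$ is not constant. This contradiction proves Theorem \ref{theo:lower}, and with it Theorem \ref{theo:main}. \qed

\medskip

Following \cite{BDELU}, let $\stabirr(X)$ be the minimum of $\irr(X\times\PP^n)$ over all $n$, and let $\uniirr(X)$ be the minimum of $\irr(Y)$ over all dominant generically finite maps $Y\dra X$.

\begin{cor}
\label{cor:uni}
A very general polarized abelian threefold $A$ of any type satisfies $\uniirr(\Km(A))=4$. For the types in Theorem \ref{theo:main} we also have $\stabirr(\Km(A))=4$.
\end{cor}

\begin{proof}
Both invariants are at least $4$ by Theorem \ref{theo:lower}. There is an isogeny $J\to A$ with $J$ principally polarized, and it induces a finite surjection $\Km(J)\to\Km(A)$. The upper bounds now follow from Theorem \ref{theo:upper}.
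\end{proof}

\begin{rmk}
By Theorem \ref{theo:lower}, an even dominant map from a very general abelian threefold to $\PP^3$ has degree at least $8$. So in genus $3$ the bound $2^g$ of \cite{MorettiRojas} is attained by even maps, and cannot be improved by them.
\end{rmk}

\begin{thebibliography}{BDELU17}

\bibitem[AP93]{AlzatiPirola}
A.~Alzati and G.~P. Pirola.
\newblock Rational orbits on three-symmetric products of abelian varieties.
\newblock {\em Trans. Amer. Math. Soc.}, 337(2):965--980, 1993.

\bibitem[BDELU17]{BDELU}
F.~Bastianelli, P.~De~Poi, L.~Ein, R.~Lazarsfeld, and B.~Ullery.
\newblock Measures of irrationality for hypersurfaces of large degree.
\newblock {\em Compos. Math.}, 153(11):2368--2393, 2017.

\bibitem[BL04]{BL}
C.~Birkenhake and H.~Lange.
\newblock {\em Complex abelian varieties}, volume 302 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer-Verlag, Berlin, second edition, 2004.

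\bibitem[Che19]{Chen}
N.~Chen.
\newblock Degree of irrationality of very general abelian surfaces.
\newblock {\em Algebra Number Theory}, 13(9):2191--2198, 2019.

\bibitem[CM26]{Primer}
N.~Chen and O.~Martin.
\newblock A primer on measures of irrationality.
\newblock {\em La Matematica}, 5, 2026.
\newblock arXiv:2509.03783.

\bibitem[CMNP22]{CMNP}
E.~Colombo, O.~Martin, J.~C. Naranjo, and G.~P. Pirola.
\newblock Degree of irrationality of a very general abelian variety.
\newblock {\em Int. Math. Res. Not. IMRN}, (11):8295--8313, 2022.

\bibitem[GH79]{GH}
P.~Griffiths and J.~Harris.
\newblock Algebraic geometry and local differential geometry.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 12(3):355--452, 1979.

\bibitem[HJY26]{HJY}
S.~Huang, Z.~Jiang, and X.~Yang.
\newblock Degree of irrationality of abelian surfaces.
\newblock Preprint, 2026.
\newblock arXiv:2609.02169.

\bibitem[Mar20]{MartinGon}
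O.~Martin.
\newblock On a conjecture of {V}oisin on the gonality of very general abelian varieties.
\newblock {\em Adv. Math.}, 369:107173, 2020.

\bibitem[Mar22]{MartinSurf}
O.~Martin.
\newblock The degree of irrationality of most abelian surfaces is 4.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 55(2):569--574, 2022.

\bibitem[Mor23]{Moretti}
F.~Moretti.
\newblock The polarized degree of irrationality of {K}3 surfaces.
\newblock Preprint, 2023.
\newblock arXiv:2303.07289.

\bibitem[MR26]{MorettiRojas}
F.~Moretti and A.~Rojas.
\newblock Picard bundles and the degree of irrationality of {J}acobians and {P}ryms.
\newblock Preprint, 2026.
\newblock arXiv:2605.18469.

\bibitem[Mum68]{Mumford}
D.~Mumford.
\newblock Rational equivalence of {$0$}-cycles on surfaces.
\newblock {\em J. Math. Kyoto Univ.}, 9:195--204, 1968.

\bibitem[NR95]{NR}
D.~S. Nagaraj and S.~Ramanan.
\newblock Polarisations of type {$(1,2,\cdots,2)$} on abelian varieties.
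\newblock {\em Duke Math. J.}, 80(1):157--194, 1995.

\bibitem[Pir89]{Pirola}
G.~P. Pirola.
\newblock Curves on generic {K}ummer varieties.
\newblock {\em Duke Math. J.}, 59(3):701--708, 1989.

\bibitem[Voi18]{Voisin}
C.~Voisin.
\newblock Chow rings and gonality of general abelian varieties.
\newblock {\em Ann. H. Lebesgue}, 1:313--332, 2018.

\end{thebibliography}

\end{document}
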